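\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\N^\N}
\newcommand{\ACCN}{\mathsf{ACC}_{\N}}
\newcommand{\red}{\leq_{\mathrm{W}}^*}
\newcommand{\hash}{\#}
\newcommand{\cone}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\title{Ranking Discontinuities with Derived Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourad proved that a multivalued function $P$ on Baire space is discontinuous on a set whose points have Cantor--Bendixson rank at most $\alpha$ exactly when $\ACCN^\alpha\red P$. We give a short, self-contained proof of this theorem and of its pointwise form. We prune $P$ to a decreasing sequence of derived problems $P_\alpha$. On any scattered set $A$, the problem $x\mapsto P_{\rank_A(x)}(x)$ is lower semicontinuous, so if its values are nonempty then a realizer can be chosen greedily, one instance at a time. Each condition in the theorem is then shown to say that $P_\alpha$ has an instance with no solution. The method also shows that $P$ is discontinuous on some countable set if and only if $\ACCN^\alpha\red P$ for some countable $\alpha$.
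\end{abstract}

\tableofcontents

\section{Introduction and Contents}
\subsection{Summary of Main Results}

In the problem $\ACCN$, a solver must guess a natural number while an opponent may, at any time, forbid a single number. Pauly and Sold\`a \cite{PS} show that $\ACCN$ is continuously Weihrauch reducible to a problem exactly when that problem is discontinuous on a convergent sequence together with its limit. Mourad \cite{Mourad} extends this to every countable ordinal $\alpha$. He uses a problem $\ACCN^\alpha$ in which the solver may try again after a forbidden guess, at the cost of lowering an ordinal counter that starts at $\alpha$. Our purpose is to give a simpler proof of his theorem.

\begin{MainTheorem}[{\cite[Theorem~1]{Mourad}}]\label{Thm:Main}
For every problem $P$ on Baire space and every countable ordinal $\alpha$, these two conditions are equivalent.
\begin{enumerate}
\item $P|_A$ is discontinuous for some $A\subseteq\B$ such that $\rank_A(x)\leq\alpha$ for all $x\in A$.
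\item $\ACCN^\alpha\red P$.
\end{enumerate}
\end{MainTheorem}

We also prove the full pointwise version. Its last two conditions are defined in Section~\ref{Sec:Game}, and they play no part in the rest of the argument.

\begin{MainTheorem}[{\cite[Theorem~2]{Mourad}}]\label{Thm:Point}
For every problem $P$ on Baire space, every $p\in\dom(P)$ and every countable ordinal $\alpha$, these four conditions are equivalent.
\begin{enumerate}
\item $p$ is a discontinuity of $P|_A$ for some $A\subseteq\B$ with $p\in A$ and $\rank_A(p)\leq\alpha$.
\item $\ACCN^\alpha\red P$ by a reduction whose forward function sends $\hash^\N$ to $p$.
\item Player~1 can force a win in the rank-$\alpha$ discontinuity game for $P$ by opening with $p$.
\item $p$ is a discontinuity of $P$ of rank at most $\alpha$.
\end{enumerate}
\end{MainTheorem}

In Definition~\ref{Def:Derived} we discard solutions of $P$ in stages to obtain problems $P_\alpha$. We then compare each condition of Theorem~\ref{Thm:Point} with the equation
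\begin{equation}\label{Eq:Star}\tag{$*$}
P_\alpha(p)=\emptyset.
\end{equation}
Propositions~\ref{Prop:Realizer} and~\ref{Prop:Set} give (1)~$\Leftrightarrow$~\eqref{Eq:Star}. Propositions~\ref{Prop:FromReduction} and~\ref{Prop:ToReduction} give (2)~$\Leftrightarrow$~\eqref{Eq:Star}. The same four propositions prove Theorem~\ref{Thm:Main}. Conditions (3) and (4) are \eqref{Eq:Star} with its definition unfolded (Proposition~\ref{Prop:Game}).

\subsection{Derived Mappings and Continuous Selections}

Our tools come from selection theory. Brown \cite{Brown} studies the derived mapping of a set-valued map, which keeps those values at a point that can be approximated by values at all nearby points, and he iterates it transfinitely. Our $P_\alpha$ is a variant of this iteration that asks for uniform approximation at limit stages. Michael \cite{Michael} proves that a lower semicontinuous map from a countable regular space to the nonempty subsets of a first countable space has a continuous selection. For Baire space this has a short direct proof, which we include as Lemma~\ref{Lem:Selection}.

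The main new step is to evaluate, at each point $x$ of a scattered set, the derived problem whose index is the rank of $x$. The result is lower semicontinuous by definition, and so we obtain a realizer with no induction on rank. In \cite{Mourad}, the corresponding implication is a transfinite induction that rests on a covering lemma, a local-to-global theorem for realizers and a characterization of discontinuities proved by gluing realizers (Lemma~2.3.6 and Theorems~4.1.5, 4.1.7 and~4.2.13 there). We need none of these. We also avoid the passage to non-repeating strategies (Proposition~4.2.3 there), whose role is taken by the fact that the $P_\alpha$ decrease. For the converse implication, Mourad constructs a compact subproblem of $\ACCN^\alpha$ and applies a lemma of Cenzer and Smith \cite{CS} on the ranks of continuous images. Our argument uses neither that lemma nor compactness.

Other parts of the proof are inherited. Our $1$-bad strings, and the idea of guessing the index of such a string, are due to Pauly and Sold\`a \cite{PS}. The recursion defining $P_\alpha$ is Mourad's recursion for the rank of a discontinuity, applied to one solution at a time. Proposition~\ref{Prop:FromReduction} adapts his proof that $\ACCN^\alpha$ is discontinuous. Proposition~\ref{Prop:ToReduction} follows the design of his reduction \cite[Theorem~4.2.7]{Mourad}, with a single maximum $s(j)$ in place of its auxiliary sequences of strings, ordinals and stages.

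\section{Background}
\subsection{Notation}

We work in ZFC and follow the conventions of \cite{Mourad}. The letters $\rho$ and $\sigma$ denote finite strings, and $\sqsubset$ is the non-strict initial segment relation. The first $k$ entries of $p\in\B$ form the string $p|_k$. The \emph{cone} $\cone{\sigma}$ is the clopen set $\{p\in\B:\sigma\sqsubset p\}$. After relabelling symbols, we regard $(\N\cup\{\hash\})^\N$ as Baire space.

A \emph{problem} $P$ assigns to each \emph{instance} $p$ in a set $\dom(P)\subseteq\B$ a set $P(p)\subseteq\B$ of \emph{solutions}, which may be empty. The problem $P|[A\times B]$ has domain $A\cap\dom(P)$ and values $P(x)\cap B$. We abbreviate $P|[A\times\B]$ to $P|_A$.

\subsection{Weihrauch Reducibility}

A \emph{realizer} of $P$ is a function $f$ on $\dom(P)$ with $f(x)\in P(x)$ for all $x$. The problem $P$ is \emph{continuous} if it has a continuous realizer. An instance $p$ is a \emph{discontinuity} of $P$ if $P|_U$ is discontinuous for every open $U\ni p$. In that case $P$ itself is discontinuous.

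We write $Q\red P$ if there are a continuous \emph{forward function} $\Phi:\dom(Q)\to\dom(P)$ and a continuous \emph{backward function} $\Psi$ on $\{(x,q):x\in\dom(Q),\ q\in P(\Phi(x))\}$ such that $\Psi(x,q)\in Q(x)$ for all such pairs. All domains carry the subspace topology.

\subsection{Topology of Baire Space}

The Cantor--Bendixson derivatives $A^{(\gamma)}$ of $A\subseteq\B$ are obtained from $A^{(0)}=A$ by removing isolated points at successor stages and intersecting at limit stages. For $p\in A$, we let $\rank_A(p)$ be the $\gamma$ with $p\in A^{(\gamma)}\setminus A^{(\gamma+1)}$, or $\infty$ if there is none. We use three standard facts.
\begin{itemize}
\item[(R1)] $\rank_A(p)\leq\alpha$ if and only if all other points of $A$ in some neighborhood of $p$ have rank less than $\alpha$. Indeed, both sides say that $p$ is not an accumulation point of the relatively closed set $A^{(\alpha)}$.
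\item[(R2)] Ranks do not change on passing to a relatively open subset of $A$, since derivatives commute with intersection with an open set.
\item[(R3)] Only countably many points of $A$ have rank other than $\infty$. Indeed, by (R1), each of them is the unique point of greatest rank in some cone.
\end{itemize}

A problem $G$ is \emph{lower semicontinuous} if, for each string $\rho$, the set of $x$ such that $G(x)$ meets $\cone{\rho}$ is open in $\dom(G)$.

\begin{Lemma}[Michael \cite{Michael}]\label{Lem:Selection}
A lower semicontinuous problem $G$ with countable domain and nonempty values is continuous.
\end{Lemma}
\begin{proof}
List $\dom(G)$ without repetition as a finite or infinite sequence $x_0,x_1,\dots$, and pick any $f(x_0)\in G(x_0)$. Each later point imitates a nearest earlier point. That is, for $k>0$, choose $i(k)<k$ so that $x_{i(k)}$ shares as long an initial segment as possible with $x_k$. Then choose $f(x_k)\in G(x_k)$ sharing as long an initial segment as possible with the finite string $f(x_{i(k)})|_k$.

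To check continuity at $x_m$, fix $\rho\sqsubset f(x_m)$. Take a cone $U\ni x_m$ so small that, for every other $x_k\in U$, we have $k>\max(m,|\rho|)$ and $G(x_k)$ meets $\cone{\rho}$. We show by induction on $k$ that $\rho\sqsubset f(x_k)$ whenever $x_k\in U$. This is given for $k=m$. Otherwise $m<k$, so $x_{i(k)}$ agrees with $x_k$ at least as far as $x_m$ does, and hence lies in $U$. By induction, $\rho\sqsubset f(x_{i(k)})|_k$. Some element of $G(x_k)$ extends $\rho$, so the best choice $f(x_k)$ does too.
\end{proof}

\section{The \texorpdfstring{$\ACCN^\alpha$}{ACCN-alpha} Hierarchy}
\subsection{Definition}

For each countable $\alpha>0$, fix any nondecreasing function $\ell_\alpha:\N\to\alpha$ such that every $\beta<\alpha$ satisfies $\beta\leq\ell_\alpha(j)$ for all large $j$.

\begin{Definition}[{\cite[Definition~3.1.2]{Mourad}}]
The problem $\ACCN^0$ has the single instance $\hash^\N$, which has no solution. For $\alpha>0$, the problem $\ACCN^\alpha$ has two kinds of instances.
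\begin{itemize}
\item The instance $\hash^\N$. Its solutions are the sequences that begin with a natural number.
\item The instances $\hash^jnw$, where $j,n\in\N$ and $w\in\dom(\ACCN^{\ell_\alpha(j)})$. The solutions are the sequences that begin with a natural number other than $n$, and the sequences $n\hash^ky$ with $k\in\N$ and $y\in\ACCN^{\ell_\alpha(j)}(w)$.
\end{itemize}
\end{Definition}

Thus $\hash^jnw$ forbids $n$ at time $j$ and poses $w$ as the next attempt. No solution begins with $\hash$, so $y$ can be recovered continuously from $n\hash^ky$.

\section{Local Discontinuities of Problems}

Throughout this section, $P$ is a problem and $\alpha$ is a countable ordinal. Each induction on $\alpha$ treats all problems and all instances at once.

\subsection{Derived Problems}

\begin{Definition}\label{Def:Derived}
We define problems $P_\alpha$ with domain $\dom(P)$ by recursion. A string $\rho$ is \emph{$\alpha$-bad at} $p\in\dom(P)$ if every neighborhood of $p$ contains an instance $x\neq p$ such that
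\[
P_\beta(x)\cap\cone{\rho}=\emptyset\quad\text{for some }\beta<\alpha.
\]
Here $\beta$ may depend on $x$. We set
\[
P_\alpha(p)=\{q\in P(p):\text{no initial segment of $q$ is $\alpha$-bad at $p$}\}.
\]
\end{Definition}

No string is $0$-bad, so $P_0=P$. Equation~\eqref{Eq:Star} says that every solution of $p$ extends an $\alpha$-bad string.

\begin{Lemma}\label{Lem:Basic}
The derived problems have the following properties.
\begin{itemize}
\item[(a)] If $\beta\leq\alpha$, then $P_\alpha(p)\subseteq P_\beta(p)$.
\item[(b)] If $\rho\sqsubset q\in P_\alpha(p)$, then $p$ has a neighborhood in which every instance $x$, including $p$, satisfies $P_\beta(x)\cap\cone{\rho}\neq\emptyset$ for all $\beta<\alpha$.
\item[(c)] If $U$ and $V$ are open and $Q=P|[U\times V]$, then $Q_\alpha=P_\alpha|[U\times V]$.
\end{itemize}
\end{Lemma}
\begin{proof}
Every $\beta$-bad string is $\alpha$-bad, which gives (a). Part (b) is the definition for $x\neq p$, and follows from (a) for $x=p$. For (c), let $q\in Q(p)$. Extensions of bad strings are bad. So, for either problem, we need only test those $\rho\sqsubset q$ with $\cone{\rho}\subseteq V$, and only instances $x\in U$. For these, $Q_\beta(x)\cap\cone{\rho}=P_\beta(x)\cap\cone{\rho}$ for all $\beta<\alpha$, by induction.
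\end{proof}

\subsection{Continuity on Ranked Sets}

We first show that $P$ can be realized wherever its solutions survive as many stages as the rank of the instance.

\begin{Proposition}\label{Prop:Realizer}
Let $A\subseteq\B$. There is a relatively open set $X\subseteq A\cap\dom(P)$ such that $P|_X$ is continuous and $X$ contains every $p\in A\cap\dom(P)$ with $\rank_A(p)\leq\alpha$ and $P_\alpha(p)\neq\emptyset$.
\end{Proposition}
\begin{proof}
Write $r=\rank_A$, and let
\[
X=\{x\in A\cap\dom(P): r(x)\leq\alpha\text{ and }P_{r(x)}(x)\neq\emptyset\},
\qquad G(x)=P_{r(x)}(x)\ \text{ for }x\in X.
\]
The set $X$ is countable by (R3), and it contains the required points by Lemma~\ref{Lem:Basic}(a). Suppose that $p\in X$ and $G(p)$ meets $\cone{\rho}$. Every other $x\in A\cap\dom(P)$ close enough to $p$ has $r(x)<r(p)$ by (R1), and so has $P_{r(x)}(x)\cap\cone{\rho}\neq\emptyset$ by Lemma~\ref{Lem:Basic}(b). Hence $X$ is relatively open and $G$ is lower semicontinuous. Lemma~\ref{Lem:Selection} gives a continuous realizer of $G$, and this also realizes $P|_X$.
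\end{proof}

Conversely, when no solution survives, the bad strings tell us how to build a set of discontinuity.

\begin{Proposition}\label{Prop:Set}
If $P_\alpha(p)=\emptyset$, then $p$ is a discontinuity of $P|_A$ for some $A\subseteq\dom(P)$ whose points all have rank at most $\alpha$.
\end{Proposition}
\begin{proof}
We use induction on $\alpha$. If $P(p)=\emptyset$, take $A=\{p\}$; this covers $\alpha=0$. Otherwise, list the strings that are $\alpha$-bad at $p$ as $\rho_0,\rho_1,\dots$, with each occurring infinitely often. By badness, we can successively choose pairwise disjoint cones $U_i\subseteq\cone{p|_i}\setminus\{p\}$, instances $p_i\in U_i$ and ordinals $\beta_i<\alpha$ with $P_{\beta_i}(p_i)\cap\cone{\rho_i}=\emptyset$. (At each step the complement of the earlier cones is still a neighborhood of $p$.)

By Lemma~\ref{Lem:Basic}(c), the induction hypothesis applies to $P|[U_i\times\cone{\rho_i}]$ at $p_i$. It gives a set $A_i\subseteq U_i\cap\dom(P)$, with all ranks at most $\beta_i$, on which $P$ has no continuous realizer with values in $\cone{\rho_i}$. Let $A=\{p\}\cup\bigcup_iA_i$. Each $A_i$ is open in $A$, so all points of $A$ other than $p$ have rank less than $\alpha$ by (R2). Hence $\rank_A(p)\leq\alpha$ by (R1).

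Suppose that $f$ continuously realizes $P|_A$ on a neighborhood of $p$. Then $f(p)$ extends some $\alpha$-bad string $\rho$. Since $A_i\subseteq\cone{p|_i}$, the function $f$ maps all of $A_i$ into $\cone{\rho}$ once $i$ is large. Taking such an $i$ with $\rho_i=\rho$ contradicts the choice of $A_i$.
\end{proof}

\subsection{Reductions from \texorpdfstring{$\ACCN^\alpha$}{ACCN-alpha}}

\begin{Proposition}\label{Prop:FromReduction}
If $\ACCN^\alpha\red P$ via $\Phi$ and $\Psi$, and $p=\Phi(\hash^\N)$, then $P_\alpha(p)=\emptyset$.
\end{Proposition}
\begin{proof}
We use induction on $\alpha$. Suppose that $q\in P_\alpha(p)$. Then $\Psi(\hash^\N,q)$ solves $\hash^\N$, so $\alpha>0$ and this solution begins with some $n\in\N$. By continuity, there are $J\in\N$ and $\rho\sqsubset q$ such that every value of $\Psi$ on $\cone{\hash^J}\times\cone{\rho}$ begins with $n$.

Fix $j\geq J$. For every instance $\hash^jnw$ and every $q'\in P(\Phi(\hash^jnw))\cap\cone{\rho}$, the solution $\Psi(\hash^jnw,q')$ must then have the form $n\hash^ky$ with $y\in\ACCN^{\ell_\alpha(j)}(w)$. So the maps $w\mapsto\Phi(\hash^jnw)$ and $(w,q')\mapsto y$ reduce $\ACCN^{\ell_\alpha(j)}$ to $P|[\B\times\cone{\rho}]$. By induction and Lemma~\ref{Lem:Basic}(c), the instance $p_j=\Phi(\hash^jn\hash^\N)$ satisfies $P_{\ell_\alpha(j)}(p_j)\cap\cone{\rho}=\emptyset$. Since $p_j\to p$, this contradicts Lemma~\ref{Lem:Basic}(b).
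\end{proof}

For the converse, the solver guesses the index $n$ of a bad string $\rho_n$ extended by the given $P$-solution. If $n$ is forbidden, the forward function moves to a nearby instance whose solutions above $\rho_n$ will settle the next attempt.

\begin{Proposition}\label{Prop:ToReduction}
If $P_\alpha(p)=\emptyset$, then $\ACCN^\alpha\red P$ with a forward function that sends $\hash^\N$ to $p$.
\end{Proposition}
\begin{proof}
We use induction on $\alpha$. If $P(p)=\emptyset$, the constant function $p$ and the empty backward function form a reduction; this covers $\alpha=0$. Otherwise, list the strings that are $\alpha$-bad at $p$ as $\rho_0,\rho_1,\dots$, allowing repetitions. For fixed $n$ and $s$, and all large $j$, we have
\begin{equation}\label{Eq:Sub}
\ACCN^{\ell_\alpha(j)}\red P|[\cone{p|_s}\times\cone{\rho_n}].
\end{equation}
Indeed, $P_\beta(x)\cap\cone{\rho_n}=\emptyset$ for some instance $x\in\cone{p|_s}$ and some $\beta<\alpha$. By Lemma~\ref{Lem:Basic}(a) and (c), the induction hypothesis gives \eqref{Eq:Sub} as soon as $\ell_\alpha(j)\geq\beta$.

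Let $s(j)$ be the largest $s\leq j$ such that \eqref{Eq:Sub} holds for all $n<s$. The value $s=0$ always qualifies, and each fixed $s$ qualifies for all large $j$. Hence $s(j)\to\infty$. For $n<s(j)$, let $\Phi_{j,n}$ and $\Psi_{j,n}$ witness \eqref{Eq:Sub} with $s=s(j)$. Let $m(q)$ be the least $m$ with $\rho_m\sqsubset q$, or $\infty$ if there is none. Note that $m(q)$ is finite for $q\in P(p)$, and that $\{q:m(q)=i\}$ is clopen for each $i\in\N$. Define
\begin{align*}
\Phi(\hash^\N)&=p, &
\Phi(\hash^jnw)&=\begin{cases}
\Phi_{j,n}(w)&\text{if }n<s(j),\\
p&\text{otherwise,}
\end{cases}\\[1ex]
\Psi(\hash^\N,q)&=m(q)\hash^\N, &
\Psi(\hash^jnw,q)&=\begin{cases}
(n+1)\hash^\N&\text{if }m(q)\geq s(j),\\
m(q)\hash^\N&\text{if }m(q)<s(j)\text{ and }m(q)\neq n,\\
n\hash^j\Psi_{j,n}(w,q)&\text{if }m(q)=n<s(j).
\end{cases}
\end{align*}
Only the last case makes a forbidden guess. There $q\in P(\Phi_{j,n}(w))\cap\cone{\rho_n}$, so $\Psi_{j,n}(w,q)$ is defined and lies in $\ACCN^{\ell_\alpha(j)}(w)$. Thus $\Psi$ always returns a solution.

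It remains to check continuity. Both maps are continuous over each cone $\cone{\hash^jn}$, because the conditions $m(q)=i$ for $i<s(j)$ and $m(q)\geq s(j)$ form a finite clopen partition. The map $\Phi$ is continuous at $\hash^\N$ because $\Phi(\hash^jnw)$ extends $p|_{s(j)}$ and $s(j)\to\infty$. Finally, fix $q\in P(p)$, and take any $J$ so large that $s(j)>m(q)$ for all $j\geq J$. Then $\Psi(x,q')$ extends $m(q)\hash^J$ whenever $\hash^J\sqsubset x$ and $m(q')=m(q)$. So $\Psi$ is continuous at $(\hash^\N,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $A$ witness (1). The set $X$ of Proposition~\ref{Prop:Realizer} cannot be all of $A\cap\dom(P)$, so $P_\alpha(p)=\emptyset$ for some $p$. Proposition~\ref{Prop:ToReduction} now gives (2). Conversely, (2) gives (1) by Propositions~\ref{Prop:FromReduction} and~\ref{Prop:Set}.
\end{proof}

\subsection{Ranks of Discontinuities and the Discontinuity Game}\label{Sec:Game}

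We now recall the two remaining notions in Theorem~\ref{Thm:Point}, from \cite[Definitions~4.2.1 and~4.2.2]{Mourad}. Write $P^{\sigma,\rho}$ for $P|[\cone{\sigma}\times\cone{\rho}]$.

\begin{Definition}
In the \emph{rank-$\alpha$ discontinuity game} for $P$, Player~1 opens with some $p\in\dom(P)$ and wins at once if $P(p)=\emptyset$. Otherwise Player~2 picks $q\in P(p)$, and wins if $\alpha=0$. If $\alpha>0$, then Player~1 picks $\rho\sqsubset q$, Player~2 picks $\sigma\sqsubset p$, and Player~1 picks $\beta<\alpha$. The winner is then decided by the rank-$\beta$ game for $P^{\sigma,\rho}$.
\end{Definition}

Consider the following condition on $P$, $p$ and $\alpha$, whose last clause is left open:
\begin{equation}\label{Eq:Scheme}
(\forall q\in P(p))(\exists\rho\sqsubset q)(\forall\sigma\sqsubset p)(\exists x\in\dom(P)\cap\cone{\sigma})(\exists\beta<\alpha)\ [\,\cdots].
\end{equation}
For $\alpha=0$ it says that $P(p)=\emptyset$, whatever the clause is.

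\begin{Definition}\label{Def:Rank}
By recursion, the \emph{rank} of a discontinuity $p$ of $P$ is the least countable $\alpha$ for which \eqref{Eq:Scheme} holds with the clause ``$x\neq p$ and $x$ is a discontinuity of $P^{\sigma,\rho}$ of rank $\beta$''. The rank is $\infty$ if no such $\alpha$ exists.
\end{Definition}

\begin{Proposition}\label{Prop:Game}
Conditions (3) and (4) of Theorem~\ref{Thm:Point} are each equivalent to $P_\alpha(p)=\emptyset$.
\end{Proposition}
\begin{proof}
By Definition~\ref{Def:Derived} and Lemma~\ref{Lem:Basic}(c), the equation $P_\alpha(p)=\emptyset$ is \eqref{Eq:Scheme} with the clause ``$x\neq p$ and $(P^{\sigma,\rho})_\beta(x)=\emptyset$''. By Lemma~\ref{Lem:Basic}(b), deleting ``$x\neq p$'' gives an equivalent condition. We now use induction on $\alpha$.

By the rules of the game, condition (3) is \eqref{Eq:Scheme} with the clause ``Player~1 can force a win in the rank-$\beta$ game for $P^{\sigma,\rho}$ by opening with $x$''. By induction this clause says $(P^{\sigma,\rho})_\beta(x)=\emptyset$, as required.

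Likewise, by induction, the requirement in Definition~\ref{Def:Rank} holds at an ordinal $\gamma\leq\alpha$ exactly when $P_\gamma(p)=\emptyset$. This equation already makes $p$ a discontinuity of $P$, by Proposition~\ref{Prop:Set}. So condition (4) says that $P_\gamma(p)=\emptyset$ for some $\gamma\leq\alpha$. By Lemma~\ref{Lem:Basic}(a), this is equivalent to $P_\alpha(p)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Point}]
If $A$ witnesses (1), then $p$ lies outside the relatively open set $X$ of Proposition~\ref{Prop:Realizer}, so \eqref{Eq:Star} holds. Proposition~\ref{Prop:Set} gives the converse. Conditions (2), (3) and (4) are equivalent to \eqref{Eq:Star} by Propositions~\ref{Prop:FromReduction}, \ref{Prop:ToReduction} and~\ref{Prop:Game}.
\end{proof}

\section{Concluding Remarks}
\subsection{Discontinuity on Countable Sets}

Lemma~\ref{Lem:Selection} applies to every countable domain, including those with no isolated points. The $\ACCN^\alpha$ hierarchy therefore also detects discontinuity on sets such as a copy of the rationals.

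\begin{Corollary}
A problem $P$ is discontinuous on some countable set if and only if $\ACCN^\alpha\red P$ for some countable $\alpha$.
\end{Corollary}
\begin{proof}
The implication from right to left follows from Theorem~\ref{Thm:Main} and (R3). For the other, let $A$ be countable and let $Q=P|_A$ be discontinuous. The sets
\[
S_\beta=\{(x,\rho):x\in\dom(Q)\text{ and }Q_\beta(x)\cap\cone{\rho}\neq\emptyset\}
\]
are countable and decrease with $\beta$, so $S_\beta=S_{\beta+1}$ for some countable $\beta$. Lemma~\ref{Lem:Basic}(b) then shows that $Q_{\beta+1}$ is lower semicontinuous. A realizer of $Q_{\beta+1}$ also realizes $Q$, so $Q_{\beta+1}$ is discontinuous. By Lemma~\ref{Lem:Selection}, it has an empty value. Proposition~\ref{Prop:ToReduction} gives $\ACCN^{\beta+1}\red Q$, and the same maps witness $\ACCN^{\beta+1}\red P$.
\end{proof}

\end{document}
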